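\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Perfect integral lattices with minimum $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Keywords: Perfect lattice, kissing number, Hamming code,
root system, line system.
Math. class: Primary: 11H55, Secondary: 11H31, 11H71, 05C50, 52C17.}:
We classify the perfect integral lattices with minimum $3$ in all dimensions
$d\geq 10^7$. They exist only if $d=2^c-1$. There are then exactly $c+1$ of
them, all derived from the binary Hamming code. This answers a question of
Bacher. We also show that an integral lattice with minimum $3$ and dimension
$d\geq 10^7$ has at most $\frac23d(d-1)$ pairs of minimal vectors, with equality
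only for these lattices.}
\vskip.5cm

\section{Perfection and small minima}

A \emph{lattice} of dimension $d$ is a discrete subgroup $\Lambda$ spanning a
$d$-dimensional Euclidean space $V$. It is \emph{integral} if all scalar products
between its elements are integers. The \emph{norm} of a vector $x$ is
$|x|^2=\langle x,x\rangle$, and the \emph{minimum} of $\Lambda$ is the least norm
of a non-zero element. We write $S$ for the set of \emph{minimal vectors}, at which
the minimum is attained, and $s(\Lambda)=|S|/2$ for the number of pairs $\pm x$
in $S$.

The lattice is \emph{perfect} if no non-zero quadratic form on $V$ vanishes on
$S$. By a theorem of Voronoi, $\Lambda$ is \emph{extreme} (a local maximum of the
packing density) if and only if it is perfect and eutactic, see \cite{M}.
Perfection will enter our arguments only through the following observation.

\begin{prop}\label{propperf}
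Let $\Lambda$ be perfect of dimension $d$. Then
$s(\Lambda)\geq{d+1\choose 2}$. Moreover, given two non-zero vectors $a,b\in V$,
some minimal vector is orthogonal to neither of them.
\end{prop}

\noindent{\bf Proof}
Quadratic forms on $V$ form a space of dimension ${d+1\choose 2}$, and
$x\mapsto\langle a,x\rangle\langle b,x\rangle$ is a non-zero element of this
space.\hfill$\Box$

\subsection{Perfect lattices with a given minimum}

Every perfect lattice is similar to an integral one. The number of similarity
classes in dimension $d$ is $e^{\Theta(d^2\log d)}$: the upper bound is due to van
Woerden \cite{W} and the lower bound to Moshchevitin \cite{Mo}. A classification
is therefore conceivable only under a restriction, and it is natural to fix the
minimum of the integral lattice.

Minimum $1$ gives only $\mathbb Z$. For minimum $2$, the minimal vectors form an
irreducible root system of type $A$, $D$ or $E$. For minimum $4$, Bacher
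constructed more than polynomially many perfect lattices in \cite{B1}, and
exponentially many in \cite{B2}. For minimum $3$, he found in
\cite[Section 7]{B1} a single series $T_c$, of dimension $2^c-1$. He asked in
\cite[Section 1]{B2} whether this remaining case allows at least a partial
classification, or whether it already contains too many lattices.

We show that, with finitely many exceptions, Bacher's series accounts for
everything. In Section \ref{sectT} we define lattices
$$T_c=T_{c,0}\subset T_{c,1}\subset\dots\subset T_{c,c}$$
of dimension $2^c-1$, which all have the same minimal vectors.

\begin{thm}\label{thmmain}
Let $d\geq 10^7$. If $d+1$ is not a power of $2$, there is no perfect integral
lattice of dimension $d$ with minimum $3$. If $d=2^c-1$, there are exactly $c+1$
such lattices up to isometry, namely $T_{c,0},\dots,T_{c,c}$. They are all
extreme, and exactly one of them is unimodular.
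\end{thm}

Martinet and Venkov \cite{MV} studied how many minimal vectors an integral
lattice with minimum $3$ can have. General bounds for spherical codes \cite{BDKS}
give $s(\Lambda)=O(d^2)$. We obtain the sharp form of this estimate.

\begin{thm}\label{thmkiss}
An integral lattice $\Lambda$ with minimum $3$ and dimension $d\geq 10^7$ satisfies
$$s(\Lambda)\leq\frac23\,d(d-1).$$
Equality holds if and only if $d=2^c-1$ and $\Lambda$ is isometric to one of the
lattices $T_{c,k}$.
\end{thm}

The threshold $10^7$ has not been optimized, and we do not classify the
exceptions below it. Exceptions do exist, see Section \ref{sectlast}.

Both proofs rest on a dichotomy. Either some vector of norm $4$ is a sum of two
minimal vectors in at least $23$ ways, or none is. In the first case a perfect
lattice can be reconstructed completely from this one vector. In the second case
there are at most $(\frac13+o(1))d^2$ pairs of minimal vectors, too few for
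perfection.

For the second case we let large cliques of minimal vectors play the role of
coordinates. This idea goes back to Hoffman \cite{H}. It was developed for
vectors of norm $3$ by Koolen, Yang and Yang \cite{KYY}, who proved that
connected graphs with least eigenvalue at least $-3$ and large minimal degree are
$2$-integrable; see \cite{CKLY} for signed graphs. Our stars are analogues of
their quasi-cliques. Projecting along a clique and comparing trace with rank are
also the basic tools of \cite{BDKS}. We need explicit estimates, valid without
any assumption on degrees, and we prove them directly. Earlier work on vectors of
norm $3$ includes \cite{N} and \cite{SY}.

Section \ref{sectT} describes the lattices $T_{c,k}$. Section \ref{sectaxis}
settles the first case of the dichotomy. Section \ref{sectstars} constructs the
coordinates, which Section \ref{sectcount} uses to settle the second case and to
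prove Theorem \ref{thmmain}. Section \ref{sectkiss} proves Theorem \ref{thmkiss},
and Section \ref{sectlast} lists what remains open.

\section{The lattices $T_{c,k}$}\label{sectT}

Let $A=\mathbb F_2^c$ and $d=2^c-1$. We index the orthonormal basis $(e_a)$ of
$\mathbb Z^d$ by the non-zero elements $a$ of $A$ and define
$\pi:\mathbb Z^d\to A$ by $\pi(e_a)=a$. Bacher's lattice is $T_c=\ker\pi$, the set
of integral vectors whose reduction modulo $2$ lies in the Hamming code. To a
linear form $\lambda\in A^*$ we attach the vector
$$h_\lambda=\frac12\sum_{\lambda(a)=1}e_a.$$
Let $\lambda_1,\dots,\lambda_c$ be the coordinate forms of $A$. For
$0\leq k\leq c$ we put
$$T_{c,k}=T_c+\mathbb Zh_{\lambda_1}+\dots+\mathbb Zh_{\lambda_k}.$$

\begin{thm}\label{thmT}
Let $c\geq5$. The lattice $T_{c,k}$ is integral, has minimum $3$, determinant
$4^{c-k}$ and $\frac23d(d-1)$ pairs of minimal vectors, and is extreme. Every
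integral lattice with minimum $3$ which contains $T_c$ with finite index is
isometric to exactly one $T_{c,k}$.
\end{thm}

\noindent{\bf Proof}
The lattice $T_c$ has determinant $4^c$. Its minimal vectors are the vectors
$\pm e_a\pm e_b\pm e_{a+b}$, which form $4\cdot\frac13{d\choose 2}$ pairs. For
$z\in\mathbb Z^d$ we have
\begin{equation}\label{eqh}
\langle h_\lambda,z\rangle\equiv\tfrac12\lambda(\pi(z))\pmod 1 .
\end{equation}
Hence $h_\lambda$ lies in the dual lattice $T_c^*$, and comparing indices shows
that $\lambda\mapsto h_\lambda$ identifies $A^*$ with $T_c^*/\mathbb Z^d$.

The set of all $a$ with $\lambda(a)=\mu(a)=1$ is empty or an affine subspace of
dimension at least $c-2\geq3$. Its elements have sum zero and their number is
divisible by $4$. Thus
$$h_\lambda+h_\mu-h_{\lambda+\mu}\in T_c
\qquad\hbox{and}\qquad\langle h_\lambda,h_\mu\rangle\in\mathbb Z .$$
It follows that $T_{c,k}$ is integral, meets $\mathbb Z^d$ in $T_c$, and contains
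$T_c$ with index $2^k$. For $\lambda\neq0$, vectors of $h_\lambda+\mathbb Z^d$ have
norm at least $2^{c-3}>3$. So $T_{c,k}$ and $T_c$ have the same minimal vectors.

Perfection of $T_c$ is proved in \cite{B1}; we recall the reason. If a quadratic
form vanishes on all minimal vectors, varying the signs shows that it is
diagonal. Its diagonal coefficients $q_a$ have sum zero on each line
$\{a,b,a+b\}$. Consider a projective plane containing $a$. Summing over its seven
lines shows that the coefficients of the plane have sum zero, and summing over
the three lines through $a$ then gives $2q_a=0$. By symmetry,
$\sum_{x\in S}x\otimes x$ is a multiple of the identity. Thus $T_{c,k}$ is also
eutactic, hence extreme.

Let now $\Lambda$ be integral with minimum $3$ and $T_c\subset\Lambda\subset T_c^*$.
Every non-trivial coset of $T_c$ in $\mathbb Z^d$ contains a unit vector. So
$\Lambda\cap\mathbb Z^d=T_c$, and $\Lambda/T_c$ embeds in $A^*$. After a linear
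change of coordinates in $A$, its image has basis $\lambda_1,\dots,\lambda_k$.
Then $\Lambda$ is generated by $T_c$ and vectors $h_{\lambda_i}+z_i$ with
$z_i\in\mathbb Z^d$ and $i\leq k$. Put $b_i=\pi(z_i)$. Integrality and (\ref{eqh})
give $\lambda_i(b_j)=\lambda_j(b_i)$. Hence $b_1,\dots,b_k$ are the first columns
of a symmetric $c\times c$ matrix over $\mathbb F_2$. Every such matrix can be
written as $\sum_{a\in I}aa^t$ for a set $I\subset A\setminus\{0\}$, so that
$b_i=\sum_{a\in I}\lambda_i(a)a$. Changing the signs of the $e_a$ with $a\in I$
preserves $T_c$ and sends $h_{\lambda_i}$ into $h_{\lambda_i}+z_i+T_c$. This
isometry maps $T_{c,k}$ onto $\Lambda$. The determinant determines
$k$.\hfill$\Box$

\section{Lattices with an axis}\label{sectaxis}

From now on $\Lambda$ is an integral lattice of dimension $d$ with minimum $3$.
Two minimal vectors $x\neq\pm y$ satisfy $|x\pm y|^2\geq3$, and therefore
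$$\langle x,y\rangle\in\{-1,0,1\}.$$
An \emph{axis} of $\Lambda$ is a unit vector $e\in V$ such that $2e\in\Lambda$ and
$\langle e,x\rangle\in\mathbb Z$ for all $x\in S$. For instance, the vectors $e_a$
are axes of $T_{c,k}$.

\begin{thm}\label{thmaxis}
A perfect integral lattice with minimum $3$ and dimension $d\geq88$ which has an
axis is isometric to some $T_{c,k}$.
\end{thm}

For a vector $v\in\Lambda$ of norm $4$ we put
$$R(v)=\{y\in S\ \vert\ \langle v,y\rangle=2\},$$
and we call $v$ \emph{heavy} if $|R(v)|\geq46$.

\begin{lem}\label{lemheavy}
We have $R(v)=\{\frac v2\pm u_1,\dots,\frac v2\pm u_r\}$, where $u_1,\dots,u_r$ have
norm $2$ and are orthogonal to each other and to $v$. If $v$ is heavy, then $v/2$
is an axis.
\end{lem}

\noindent{\bf Proof}
For $y\in R(v)$, the vector $u=y-v/2$ has norm $2$ and is orthogonal to $v$. Since
$v-y\in R(v)$, the set of these vectors $u$ is stable under negation. Two distinct
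ones satisfy $\langle u,u'\rangle=\langle y,y'\rangle-1\leq0$, so they are opposite
or orthogonal.

Suppose that $\langle w,v\rangle$ is odd for some $w\in S$. Then
$\langle w,u_i\rangle\in\frac12+\mathbb Z$ for all $i$, whence
$3=|w|^2\geq\frac14+\frac r8$ and $r\leq22$.\hfill$\Box$

\begin{lem}\label{lemframe}
Let $\mathcal E$ be an orthonormal family of $n$ axes. The span of $\mathcal E$
contains at most $\frac23n(n-1)$ pairs of minimal vectors. Equality holds if and
only if any two elements of $\mathcal E$ occur together in one of these vectors.
In this case $n=2^c-1$ for some $c$, and $\Lambda\cap\mathbb Z\mathcal E$ is
isometric to $T_c$.
\end{lem}

\noindent{\bf Proof}
The quotient $A=\mathbb Z\mathcal E/(\Lambda\cap\mathbb Z\mathcal E)$ is a vector
space over $\mathbb F_2$. It is generated by the images of the elements of
$\mathcal E$, and these are distinct and non-zero because $\Lambda$ has minimum
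$3$. Minimal vectors in the span have integral coordinates. They are thus exactly
the vectors $\pm e\pm e'\pm e''$ for which the images of $e,e',e''$ have sum zero.
Two axes lie in at most one such triple, which gives the bound and the condition
for equality. If this condition holds, the images of the axes together with $0$
are closed under addition, so they fill $A$.\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{thmaxis}}
Let $e$ be an axis. The minimal vectors not orthogonal to $e$ are those of
$\pm R(2e)$, and they span $V$ by Proposition \ref{propperf}. Lemma \ref{lemheavy}
therefore gives an orthogonal basis $u_1,\dots,u_{d-1}$ of $e^\perp$, consisting
of vectors of norm $2$, such that these minimal vectors are the $\pm e\pm u_i$. In
particular, $\Lambda$ contains all $u_i\pm u_j$.

Any other minimal vector $w$ satisfies
$\langle w,u_i\rangle=\langle w,e+u_i\rangle\in\{0,\pm1\}$. Hence
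$$w=\frac12\sum_{i\in H}\pm u_i$$
for a set $H$ of six indices, which we call a \emph{hexad}. Changing an even
number of signs gives another minimal vector. Given two distinct hexads $H,H'$, we
can thus choose the signs on $H\cap H'$ freely and obtain two minimal vectors with
scalar product $\frac12|H\cap H'|$. This shows that $|H\cap H'|\in\{0,2\}$.
Moreover, any two indices $i,j$ lie in a common hexad, by Proposition
\ref{propperf} applied to $u_i$ and $u_j$.

Fix $i$ and consider the sets $H\setminus\{i\}$, where $H$ runs over the hexads
containing $i$. They have five elements, any two of them meet in exactly one
index, and they cover the $d-2$ indices other than $i$. We claim that they have a
common element. (This is an easy case of Deza's theorem \cite{D}.) Otherwise,
every index $j$ is missed by one of the sets, say $B$. The sets containing $j$
meet $B$ in distinct indices, so there are at most five of them. Since a given set
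meets all the others, there are at most $1+5\cdot4=21$ sets, and they cover at
most $5+20\cdot4=85<d-2$ indices. This proves the claim.

So there is an index $i'\neq i$ which belongs to every hexad containing $i$. There
are at least two such hexads, and they meet exactly in $\{i,i'\}$. It follows that
$i'$ is unique and that $(i')'=i$. Every hexad is therefore a union of three
pairs $\{i,i'\}$.

Take $e$ together with the two vectors $\frac12(u_i\pm u_{i'})$ for each pair
$\{i,i'\}$. This is an orthonormal basis $\mathcal E$ of $V$ with
$2\mathcal E\subset\Lambda$. All minimal vectors have integral coordinates in this
basis, so $\mathcal E$ consists of axes. By Proposition \ref{propperf}, any two of
them occur together in a minimal vector. Lemma \ref{lemframe} and Theorem
\ref{thmT} complete the proof.\hfill$\Box$

\section{Cliques and stars}\label{sectstars}

Two minimal vectors are \emph{neighbours} if their scalar product is $1$. A
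\emph{clique} is a set of pairwise neighbours. The centroid $m$ of a non-empty
set $U\subset S$ satisfies
\begin{equation}\label{eqcentroid}
|m|^2\leq1+\frac2{|U|},
\end{equation}
with equality if $U$ is a clique.

\subsection{Finding cliques}

\begin{lem}\label{lemclique}
Let $t\geq8$, and let $U$ be a set of more than $140t+3049$ neighbours of a
minimal vector $x$. Then $U\cup\{x\}$ contains a clique of $t$ elements
including $x$.
\end{lem}

\noindent{\bf Proof}
We build cliques $K_1=\{x\}\subset K_2\subset\dots$ with $|K_j|=j$. Let $U_j$ be
the set of elements of $U$ which are neighbours of all elements of $K_j$. At each
step we put $K_{j+1}=K_j\cup\{y\}$ for some $y\in U_j$. Write
$$\alpha=\frac j{j+2},\qquad p=\frac1{j+2}\sum_{z\in K_j}z .$$
Then $|p|^2=\alpha$, and $\langle p,z\rangle=\alpha$ for all $z\in U_j$.

Let first $j\leq6$. The centroid $m$ of $U_j$ satisfies
$\langle m,p\rangle=\alpha$, so $|m|^2\geq\alpha$. We can thus choose $y\in U_j$
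with $\langle y,m\rangle\geq\alpha$, which gives $|U_{j+1}|+3\geq\alpha|U_j|$, or
$$(j+1)(j+2)|U_{j+1}|\geq j(j+1)|U_j|-3(j+1)(j+2).$$
Summing these inequalities shows that $U_1,\dots,U_7$ are non-empty and that
$56|U_7|\geq2|U|-498$. Hence $|U_7|>5t+100$.

For $j\geq7$ we choose $y\in U_j$ arbitrarily. Let $U'$ be the set of $z\in U_j$
with $\langle y,z\rangle\leq0$. The vector $y-p$ is orthogonal to $p$ and has norm
$3-\alpha$. If $U'$ is non-empty, its centroid $m'$ satisfies
$\langle m',p\rangle=\alpha$ and $\langle m',y-p\rangle\leq-\alpha$. Thus
$$1+\frac2{|U'|}\geq|m'|^2\geq\alpha+\frac{\alpha^2}{3-\alpha}=\frac{3j}{2j+6},$$
that is, $|U'|\leq4+36/(j-6)$. We obtain
$$|U_{j+1}|\geq|U_j|-5-\lfloor36/(j-6)\rfloor .$$
Since $\sum_{i\geq1}\lfloor36/i\rfloor=140$, we have
$|U_j|\geq|U_7|-5(t-8)-140>0$ for $7\leq j\leq t-1$. The construction therefore
reaches $K_t$.\hfill$\Box$

\subsection{Coordinates}

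We now fix $t=450$. For this value, $140t+3049=66049$.

\begin{lem}\label{lemstar}
Let $K$ be a clique of $t$ elements.

(i) For every $w\in S$ there is a unique $\epsilon(w)\in\{0,\pm1\}$ such that
$\langle w,y\rangle=\epsilon(w)$ for all but at most six $y\in K$.

(ii) Put $Z=\{z\in S\ \vert\ \epsilon(z)=1\}$ and let $w\in S$. Among the integers
$\langle w,z\rangle-\epsilon(w)$, $z\in Z$, the positive ones have sum at most $6$
and the negative ones have sum at least $-6$.
\end{lem}

\noindent{\bf Proof}
In both parts a counterexample will produce a vector $\zeta$ with
$|\zeta|^2<16$ and $|\langle w,\zeta\rangle|\geq7$. This contradicts the
Cauchy--Schwarz inequality, since $3\cdot16<49$.

(i) The assertion is clear for $w\in\pm K$. Otherwise $\langle w,y\rangle$ takes
some value $\epsilon\in\{0,\pm1\}$ on a set of $t'\geq150$ elements $y\in K$. Let
$\bar y$ be their centroid. Suppose that $z_1,\dots,z_7\in K$ give other values,
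and let $\eta_i$ be the sign of $\langle w,z_i\rangle-\epsilon$. The vector
$\zeta=\sum_i\eta_i(z_i-\bar y)$ satisfies $\langle w,\zeta\rangle\geq7$. It is a
combination of elements of $K$ whose coefficients have sum zero, so its norm is
twice the sum of the squares of the coefficients. This is at most
$14+98/t'<16$.

(ii) If the assertion fails, there are $j\leq7$ distinct elements
$z_1,\dots,z_j$ of $Z$ with
$\vert\sum_i(\langle w,z_i\rangle-\epsilon(w))\vert\geq7$. By (i), there are
$t'\geq t-48$ elements $y\in K$ such that $\langle w,y\rangle=\epsilon(w)$ and
$\langle z_i,y\rangle=1$ for all $i$. Let $\bar y$ be their centroid and put
$\zeta=\sum_iz_i-j\bar y$. Then $|\langle w,\zeta\rangle|\geq7$, and
(\ref{eqcentroid}) gives
$$|\zeta|^2\leq j(j+2)-2j^2+j^2\left(1+\frac2{t'}\right)=2j+\frac{2j^2}{t'}<16 .$$
\hfill$\Box$
\medskip

We call $\epsilon$ the \emph{coordinate} and $Z$ the \emph{star} defined by $K$.
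The centroid $m$ of $Z$ is its \emph{centre}. A star contains every clique defining
it, so it has at least $t$ elements. Since $\epsilon(-w)=-\epsilon(w)$, a star
determines its coordinate. The set $-Z$ is again a star, and it is disjoint from
$Z$. Lemma \ref{lemstar} gives
\begin{equation}\label{eqcentre}
|\langle w,m\rangle-\epsilon(w)|\leq\frac6{|Z|}\qquad\hbox{for all }w\in S.
\end{equation}
Averaging over $w\in Z$ shows that $|m|^2\geq1-6/|Z|$.

We do not claim that $\epsilon$ is the restriction of a linear form. The next two
lemmas show that centres nevertheless behave like orthonormal vectors.

\begin{lem}\label{lemtwo}
Two distinct stars have at most $12$ common elements. If two stars $Z'\neq\pm Z$
have at least $\ell$ elements each, their centres satisfy
$|\langle m,m'\rangle|\leq18/\ell$.
\end{lem}

\noindent{\bf Proof}
If $Z\neq Z'$, there is $w\in S$ with $\epsilon(w)>\epsilon'(w)$. Each
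$z\in Z\cap Z'$ satisfies $\langle w,z\rangle<\epsilon(w)$ or
$\langle w,z\rangle>\epsilon'(w)$. By Lemma \ref{lemstar}, each alternative holds
at most six times.

By (\ref{eqcentre}), the number $\langle m,m'\rangle$ differs by at most $6/|Z'|$
from the mean of $\epsilon'$ on $Z$. This mean is
$(|Z\cap Z'|-|Z\cap(-Z')|)/|Z|$, which has absolute value at most $12/|Z|$ if
$Z'\neq\pm Z$.\hfill$\Box$

\begin{lem}\label{lemthree}
(i) A minimal vector lies in at most three stars.

(ii) Suppose that $\Lambda$ has no heavy vector. If $x$ lies in three distinct
stars $Z_1,Z_2,Z_3$, then $Z_1\cap Z_2=\{x\}$.
\end{lem}

\noindent{\bf Proof}
Distinct stars $Z_i$ containing a common vector are not opposite. Their centres
thus satisfy $|m_i|^2\leq1+2/t$ and $|\langle m_i,m_j\rangle|\leq18/t$ for
$i\neq j$. We combine this with (\ref{eqcentre}) and the inequality
$|v|^2\geq2\langle v,a\rangle-|a|^2$.

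(i) If $v\in S$ lies in four stars, take $a=m_1+m_2+m_3+m_4$. Then
$\langle v,a\rangle\geq4-24/t$ and $|a|^2\leq4+224/t$. Hence
$|v|^2\geq4-272/t>3$, which is absurd.

(ii) Suppose that $Z_1\cap Z_2$ contains $y\neq x$, and put $v=x+y$. For
$a=2m_1+2m_2$ we have $\langle v,a\rangle\geq8-48/t$ and $|a|^2\leq8+160/t$. Hence
$|v|^2\geq8-256/t>6$. This forces $\langle x,y\rangle=1$ and $|v|^2=8$.

If $\epsilon_3(y)\geq0$, take $a=2m_1+2m_2+m_3$. Then
$\langle v,a\rangle\geq9-60/t$ and $|a|^2\leq9+306/t$, so that
$|v|^2\geq9-426/t>8$, a contradiction. Thus $\epsilon_3(y)=-1$. The vector $x-y$
has norm $4$, and $R(x-y)$ contains all but at most $12$ elements of a clique
defining $Z_3$. So $x-y$ is heavy, contrary to our assumption.\hfill$\Box$

\section{Lattices without heavy vectors}\label{sectcount}

\begin{thm}\label{thmcount}
Let $D\geq10^7$. An integral lattice $\Lambda$ with minimum $3$ and dimension
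$d\leq D$ which has no heavy vector satisfies
$$s(\Lambda)\leq0.4\,d^2+0.06\,dD .$$
\end{thm}

\noindent{\bf Proof of Theorem \ref{thmmain}}
Let $\Lambda$ be perfect and integral, with minimum $3$ and dimension
$d\geq10^7$. Since $s(\Lambda)\geq{d+1\choose 2}>0.46\,d^2$, Theorem \ref{thmcount}
with $D=d$ shows that $\Lambda$ has a heavy vector. It thus has an axis by Lemma
\ref{lemheavy}, and it is isometric to some $T_{c,k}$ by Theorem \ref{thmaxis}. The
remaining assertions are contained in Theorem \ref{thmT}.\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{thmcount}}
We use twice the inequality
\begin{equation}\label{eqtrace}
(\mathrm{tr}\,B)^2\leq\mathrm{rank}(B)\,\mathrm{tr}(B^2),
\end{equation}
which holds for every real symmetric matrix $B$ by the Cauchy--Schwarz inequality
for its non-zero eigenvalues.

Put $\ell=D/50$. We call a star \emph{large} if it has at least $\ell$ elements,
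and \emph{small} otherwise. Let $\pm Z_1,\dots,\pm Z_n$ be the large stars, and let
$\epsilon_i$ and $m_i$ be the coordinate and the centre of $Z_i$. The number of
large stars containing $x\in S$ is $b(x)=\sum_i\epsilon_i(x)^2$. It is at most $3$
by Lemma \ref{lemthree}.
\medskip

\emph{Step 1: the number of large stars.}
We have $|m_i|^2\geq1-6/\ell$. By Lemma \ref{lemtwo}, the scalar products between
distinct unit vectors $m_i/|m_i|$ are at most $\gamma=18/(\ell-6)$ in absolute
value. Applying (\ref{eqtrace}) to their Gram matrix gives
$n\leq d(1+n\gamma^2)$. Since $d\gamma^2\leq D\gamma^2\leq0.082$, we obtain
\begin{equation}\label{eqn}
n\leq\frac d{1-d\gamma^2}\leq1.09\,d .
\end{equation}

\emph{Step 2: vectors in three large stars.}
There are $4{n\choose 2}$ unordered pairs of large stars which are neither equal
nor opposite. A vector with $b(x)=3$ lies in both stars of three such pairs. By
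Lemma \ref{lemthree}, different vectors use different pairs. So there are at most
$\frac43{n\choose 2}$ vectors with $b(x)=3$, forming at most $n^2/3$ pairs $\pm x$.
\medskip

\emph{Step 3: the other vectors.}
Let $X$ contain one vector from each pair $\pm x$ with $b(x)\leq2$. Consider the
symmetric matrix
$$B_{xy}=\langle x,y\rangle-\sum_{i=1}^n\epsilon_i(x)\epsilon_i(y),
\qquad x,y\in X .$$
Its rank is at most $d+n$. Its diagonal entries are $B_{xx}=3-b(x)\geq1$, and its
other entries are at most $3$ in absolute value. We fix $x$ and estimate
$\sum_{y\neq x}B_{xy}^2$. In doing so we may replace any $y$ by $-y$.

Suppose first that $y$ or $-y$ lies in a large star $Z$ containing $x$, say
$y\in Z$. Then $B_{xy}=0$, unless $\langle x,y\rangle\leq0$ or one of $\pm y$ lies
in a second large star containing $x$. The first exception occurs at most six
times for each of the at most two choices of $Z$, by Lemma \ref{lemstar}. The
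second occurs for at most $24$ pairs $\pm y$ in all, by Lemma \ref{lemtwo}. These
terms contribute at most $36\cdot9=324$.

For all other $y$ we have $B_{xy}=\langle x,y\rangle$. If this is non-zero, we may
assume that $y$ is a neighbour of $x$. At most $3-b(x)$ small stars contain $x$,
and they account for at most $(3-b(x))\ell$ vectors $y$. The remaining $y$ belong
to the set $U$ of neighbours of $x$ which lie in no star containing $x$. We have
$|U|\leq66049$. Indeed, Lemma \ref{lemclique} would otherwise give a clique of $t$
elements in $U\cup\{x\}$ including $x$, and its star would contain both $x$ and
elements of $U$.

Altogether,
$$\sum_{y\in X}B_{xy}^2\leq B_{xx}^2+324+\ell B_{xx}+66049
\leq(\ell+67000)B_{xx}.$$
Thus $\mathrm{tr}(B^2)\leq(\ell+67000)\,\mathrm{tr}\,B$, and (\ref{eqtrace}) yields
$$|X|\leq\mathrm{tr}\,B\leq(d+n)(\ell+67000).$$

Steps 2 and 3 show that
\begin{equation}\label{eqtotal}
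s(\Lambda)\leq\frac{n^2}3+(d+n)(\ell+67000).
\end{equation}
By (\ref{eqn}), the first term is at most $0.4\,d^2$ and the second is at most
$2.09\,d\cdot0.0267\,D\leq0.06\,dD$.\hfill$\Box$

\begin{rem}
Taking $\ell=d^{2/3}$ in this proof gives $n\leq d+O(d^{2/3})$, and
(\ref{eqtotal}) becomes $s(\Lambda)\leq\frac13d^2+O(d^{5/3})$. The constant
$\frac13$ is optimal. Let $p=2d+1\geq7$ be prime, and consider the kernel of the map
$\mathbb Z^d\to\mathbb Z/p\mathbb Z$ sending $e_a$ to $a$ for $1\leq a\leq d$. It has
minimum $3$ and $\frac13d^2+O(d)$ pairs of minimal vectors, and all its sets $R(v)$
have at most six elements.
\end{rem}

\section{The number of minimal vectors}\label{sectkiss}

\noindent{\bf Proof of Theorem \ref{thmkiss}}
Let $\mathcal E$ be a maximal orthonormal family of axes, possibly empty. Put
$n=|\mathcal E|$, and let $W=\mathcal E^\perp$, of dimension $d'=d-n$. By
maximality, $W$ contains no axis.

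Denote by $x'$ the orthogonal projection of $x\in S$ onto $W$. Since
$x-x'\in\mathbb Z\mathcal E$, the vectors $x'$ generate an integral lattice $M$
with $2M\subset\Lambda$. A unit vector of $M$ would be an axis in $W$. Hence
$|x'|^2\in\{0,2,3\}$, and we count these three types separately.

By Lemma \ref{lemframe}, at most $\frac23n(n-1)$ pairs have $x'=0$.

Vectors with $|x'|^2=3$ are minimal vectors of $\Lambda\cap W$. A heavy vector of
this lattice would be heavy in $\Lambda$ and would give an axis in $W$. By Theorem
\ref{thmcount} with $D=d$, there are at most $0.4\,d'^2+0.06\,d'd$ pairs of this
type.

The remaining pairs are of the form $\pm(e+u)$, where $e\in\mathcal E$ and $u$ is
a root (a vector of norm $2$) of $M$. We then say that $e$ \emph{uses} $u$. A root
is used by at most one $e$, because $\Lambda$ contains no vector of norm $2$. By
Lemma \ref{lemheavy} applied to $2e$, the roots used by a given $e$ form mutually
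orthogonal pairs $\pm u$.

Let $\Phi$ be an irreducible component, of rank $r$, of the root system of $M$. It
has type $A$, $D$ or $E$. If $r\leq24$, then $|\Phi|\leq46r$. If $r\geq25$, then
$\Phi$ is $A_r=\{f_i-f_j\}$ or $D_r=\{\pm f_i\pm f_j\}$, written with $r+1$ or $r$
orthonormal vectors $f_i$. We claim that in this case the pairs $\pm u\subset\Phi$
used by a given $e$ involve disjoint sets of indices. For $A_r$ this follows from
orthogonality. For $D_r$, the only other possibility is that $e$ uses both
$f_i+f_j$ and $f_i-f_j$. Then
$$2f_i=(e+f_i+f_j)-(e-f_i+f_j)\in\Lambda .$$
For $x\in S$, the $r$ numbers $\langle x,f_l\rangle$ are either all in $\mathbb Z$
or all in $\frac12+\mathbb Z$, and the second case is excluded by $r/4>3$. So $f_i$
would be an axis in $W$. This proves the claim.

Consequently, if $r\geq25$, each $e$ uses at most $r+1\leq1.04\,r$ roots of $\Phi$.
Summing over all components, we find at most $(1.04\,n+46)d'$ pairs with
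$|x'|^2=2$.

Adding the three bounds and using $d=n+d'$ gives
$$s(\Lambda)\leq\frac23n(n-1)+d'\,(1.1\,n+0.46\,d'+46).$$
On the other hand,
$$\frac23d(d-1)=\frac23n(n-1)+d'\left(\frac43n+\frac23d'-\frac23\right).$$
The difference $\frac23d(d-1)-s(\Lambda)$ is therefore at least $d'(0.2\,d-47)$.
This proves the inequality, and shows that equality requires $d'=0$. If equality
holds, Lemma \ref{lemframe} and Theorem \ref{thmT} show that $\Lambda$ is isometric
to some $T_{c,k}$. Conversely, these lattices attain the bound.\hfill$\Box$

\begin{rem}
Counting minimal vectors does not suffice to prove Theorem \ref{thmmain}. A
coordinate hyperplane section of $T_c$ has dimension $d=2^c-2$ and $\frac23d(d-2)$
pairs of minimal vectors. This exceeds ${d+1\choose 2}$ for $c\geq4$, but the
section is not perfect.
\end{rem}

\section{Small dimensions and other minima}\label{sectlast}

Each dimension contains only finitely many perfect lattices up to similarity.
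Theorem \ref{thmmain} thus leaves only finitely many perfect integral lattices
with minimum $3$ outside the family $T_{c,k}$. Among them are the strongly perfect
lattices $O_{16}$, $O_{22}$ and the shorter Leech lattice $O_{23}$ of Venkov's list
\cite{V}. We do not know the largest dimension of an exception. By Lemma
\ref{lemheavy} and Theorem \ref{thmaxis}, an exception of dimension at least $88$
has no heavy vector. Lowering the threshold $10^7$ to any value above $88$
therefore only requires a better bound in Theorem \ref{thmcount}.

Perfect integral lattices with a given even minimum exist in every dimension, as
rescaled root lattices show. Theorem \ref{thmmain} shows that this fails for
minimum $3$. We leave open the question of which dimensions occur for a fixed odd
minimum $m\geq5$.

\end{document}
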